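\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definitio}[equation]{Definition}
\newtheorem{remar}[equation]{Remark}
\newenvironment{definition}{\begin{definitio}\rm}{\end{definitio}}
\newenvironment{remark}{\begin{remar}\rm}{\end{remar}}
\newcommand{\bp}{\noindent{\sc Proof: }}
\newcommand{\eop}{\nopagebreak\hspace*{\fill}$\square$\medskip}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}
\title{A short proof of the surgery formula for Lescop's equivariant knot invariant}
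\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lescop defined an invariant $\tilde Z$ of null-homologous knots in rational homology spheres by counting graph configurations equivariantly, and she computed its leading variation under null Lagrangian-preserving surgeries. We give a shorter proof of her formula, in the same generality and in the same space of beaded diagrams. The propagators of all the surgered manifolds come from a single primitive of a $3$-form on the square of a branched manifold, and only the periods of this primitive are computed. The proof uses no normalization of propagators, no pseudo-parallelizations and no analysis of small configurations.
\end{abstract}

\tableofcontents

\section{Introduction}

By a \emph{rational homology sphere} we mean a closed oriented $3$-manifold with the rational homology of $S^3$. All our knots are null-homologous knots in such manifolds. In \cite{L11}, Lescop attached to such a knot a series $\tilde Z=(\tilde Z_n)_n$ of beaded trivalent graphs. Her construction is an equivariant version of those of Kontsevich, Axelrod and Singer, Bott and Cattaneo, and Kuperberg and Thurston \cite{Ko,AS,BC,KT}. The main theorem of \cite{L13} computes the alternating sum of $\tilde Z_n$ over $2n$ null Lagrangian-preserving surgeries. Together with work of Garoufalidis and Rozansky \cite{GR}, it makes $\tilde Z$ a universal finite type invariant of knots with Alexander polynomial $1$ in integral homology spheres. Moussard \cite{Mo} proved the analogous formula for the Kricker lift of the Kontsevich integral, by methods specific to that invariant.

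To my knowledge, Lescop's proof is the only one for $\tilde Z$. It has three long parts. First, the propagators are put in a normal form around the surgeries \cite[Section 11]{L10}. Second, since a parallelization need not survive a surgery, $\tilde Z$ is redefined with pseudo-parallelizations \cite[Sections 7--10]{L13}. These are still used in the non-equivariant account \cite[Chapter 19]{L20}. Third, the formula involves graphs with loops whereas the definition does not, and the loops are recovered from a case analysis of nested small configurations \cite[Section 4]{L13}.

The proof below avoids these three parts. We glue all the new handlebodies to the knot exterior at once, and get a branched manifold $X$. The Lagrangian condition allows a Thom form of the diagonal to be extended to $X^2$. By the K\"unneth theorem this form has a primitive $\beta$, which provides all the propagators. Loops are allowed, and carry the restriction of $\beta$ to the diagonal, so that the final computation treats all edges alike. Riemannian metrics, which always extend, replace parallelizations.

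Several ideas are borrowed. Gluing in the new pieces as ``bubbles'', in order to compute the alternating sum cohomologically, goes back to Kuperberg and Thurston \cite{KT}, for Torelli surgeries and untwisted coefficients. Connections are used as in \cite{AS,BC}. The loop correction for twisted coefficients appears in degree one in the work of Cattaneo and Shimizu \cite{CS}, and I recall that Kodani and Liu have studied it in higher degrees. The cancellation of faces follows \cite{Ko,BT}. The dimension count near the knot and the use of Wall's theorem are Lescop's \cite{L11,L13}. What is added here is the construction of Section~\ref{secprel}, and the observation that it gives the whole equivariant formula once it is combined with loops and connections.

\subsection{Conventions and notation}

Manifolds are smooth and oriented. Let $E$ be the exterior of a knot $K$, let $\tilde E$ be its infinite cyclic covering, and let $\theta$ be the covering transformation given by the meridian. We write $t$ for the action of $\theta$ in homology. Let $\delta\in\QQ[t^{\pm1}]$ be the annihilator of $H_1(\tilde E;\QQ)$, with $\delta(1)=1$. The polynomials $\delta(t)$ and $\delta(t^{-1})$ agree up to a power of $t$. For two closed curves $J$ and $L$ of $\tilde E$ with disjoint projections, write $\delta(\theta)J=\partial\Sigma$ and set
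$$lk_e(J,L)=\frac1{\delta(t)}\sum_{m\in\ZZ}t^m\langle\Sigma,\theta^mL\rangle .$$
We put $\Lambda=\RR[t^{\pm1}]$ and $\CB=\frac1\delta\Lambda$, so that $\RR\subset\Lambda\subset\CB$.

\subsection{The space $\CA^h_n(\delta)$ of beaded diagrams}

A \emph{beaded diagram} of degree $n$ is a trivalent graph with $2n$ vertices, with a cyclic order of the half-edges at each vertex, and with an orientation and a \emph{bead} in $\frac1\delta\QQ[t^{\pm1}]$ on each edge. These diagrams span the rational vector space $\CA^h_n(\delta)$, subject to the following relations.
\begin{itemize}
\item A diagram is linear in each bead.
\item An edge may be reversed if its bead $P(t)$ is replaced by $P(t^{-1})$.
\item \emph{Holonomy:} at a vertex, one may multiply the incoming beads by $t$ and the outgoing ones by $t^{-1}$.
\item \emph{AS:} reversing a cyclic order changes the sign.
\item \emph{IHX:} let an edge $e$ with bead $1$ join two vertices with cyclic orders $(e,h_1,h_2)$ and $(e,h_3,h_4)$. The three diagrams obtained by permuting $h_2,h_3,h_4$ cyclically add up to zero.
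\end{itemize}
Diagrams are multiplied by disjoint union. Reversing a loop shows that
\begin{equation}\label{eqloop}
\mbox{a diagram vanishes if one of its loops has a constant bead.}
\end{equation}
We compute in $\CA_n^h(\delta)\otimes\RR$, which contains $\CA_n^h(\delta)$, and where beads range over $\CB$.

\subsection{Statement of the main theorem}

A \emph{$\QQ$-handlebody} is a compact $3$-manifold $A$ with the rational homology of a handlebody. Its boundary is connected. Its \emph{Lagrangian} $\CL_A$ is the kernel of $H_1(\partial A;\QQ)\to H_1(A;\QQ)$. A \emph{null LP-surgery} $(A,A')$ removes a $\QQ$-handlebody $A\subset E$ such that $H_1(A;\QQ)\to H_1(E;\QQ)$ is zero, and glues in a $\QQ$-handlebody $A'$ with $\partial A'=\partial A$ and $\CL_{A'}=\CL_A$. It does not change $\delta$. Indeed, by the Mayer--Vietoris sequence, $H_1(\tilde E;\QQ)$ is the quotient of the first homology of the preimage of $E\setminus\mathring A$ by the lifts of $\CL_A$.

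The Mayer--Vietoris boundary identifies $H_2(A\cup-A';\QQ)$ with $\CL_A$. Triple intersections of surfaces thus define an alternating trilinear form $\CI_{AA'}$ on $\CL_A$. Let $(a_\ell)$ be a basis of $\CL_A$, and let the classes $z_\ell\in H_1(\partial A;\QQ)$ be dual to it for the intersection form. They form a basis of $H_1(A;\QQ)$. Represent them by disjoint rational $1$-cycles in a fixed lift of $A$ to $\tilde E$, and set
$$\tilde T(\CI_{AA'})=\sum_{\ell_1<\ell_2<\ell_3}\CI_{AA'}(a_{\ell_1},a_{\ell_2},a_{\ell_3})\,Y(z_{\ell_1},z_{\ell_2},z_{\ell_3}),$$
where $Y(\cdot,\cdot,\cdot)$ is a tripod whose legs carry the given cycles in the given cyclic order.

For a union $G$ of $2n$ tripods, $\langle\langle G\rangle\rangle_n$ is the sum of the diagrams obtained from all the pairings of the $6n$ legs, where an edge that runs from a leg $z$ to a leg $z'$ has bead $lk_e(z,z')$. This is extended linearly. The positions of the cycles in their handlebodies do not matter, by (\ref{eqloop}).

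\begin{theorem}[Lescop \cite{L13}]\label{thmmain}
Let $N=\{1,\dots,2n\}$, and let $(A_i,A_i')_{i\in N}$ be disjoint null LP-surgeries in the exterior $E$ of a null-homologous knot $K$ in a rational homology sphere. For $S\subset N$, let $K_S$ be the knot, with exterior $E_S$, that results from the surgeries indexed by $S$. Then, in $\CA^h_n(\delta)$,
$$\sum_{S\subset N}(-1)^{\sharp S}\tilde Z_n(K_S)=\Big\langle\Big\langle\bigsqcup_{i\in N}\tilde T(\CI_{A_iA_i'})\Big\rangle\Big\rangle_n .$$
\end{theorem}

\subsection{Organization of the article}

Section~\ref{secdef} recalls the definition of $\tilde Z$ and states a flexible formula for it, Theorem~\ref{thmflex}. Sections~\ref{secprel} to~\ref{secpont} deduce Theorem~\ref{thmmain} from this formula. Sections~\ref{secvar} to~\ref{secback} prove Theorem~\ref{thmflex}, mainly by the usual Stokes argument, which is written out because of the loops. From Lescop's work we quote only the construction of the invariant, Theorem~\ref{thmdef}.

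\section{Definition of the invariant $\tilde Z$}\label{secdef}

From now on, $n\geq1$ is fixed, all degrees $k$ are at most $n$, and $\varepsilon=\frac1{100n}$.

\subsection{Configuration spaces and graphs}

Let $C_m(E)$ be the compactification of the space of $m$ distinct points of $E$ obtained by blowing up the diagonals \cite[Section 5]{AS}. It is oriented like $E^m$. Away from $\partial E$, it is a manifold with corners whose projections to $C_2(E)$ are smooth, and it has one codimension one face for each $I\subset\{1,\dots,m\}$ with $\sharp I\geq2$. This face fibers over the configurations in which the points of $I$ are merged into one point $x$. Its fiber is the $(3\sharp I-4)$-dimensional space of injections $I\to T_xE$ up to translations and dilations. For $m=2$, the face is the bundle $\pr\colon UE\to E$ of tangent half-lines, directed from the first point to the second.

Let $\CS_k$ be the set of trivalent graphs with vertices $1,\dots,2k$ and oriented edges $1,\dots,3k$, \emph{loops being allowed}. Such a graph $\Gamma$ is a three-to-one map from the half-edges $e^-,e^+$, $1\leq e\leq3k$, to the vertices. Choose its cyclic orders so that listing the half-edges vertex after vertex gives an even permutation of $(1^-,1^+,2^-,2^+,\dots)$. By AS, $\Gamma$ then defines an element of $\CA^h_k(\delta)$ as soon as beads are given. For a configuration $x$, we write $x_{e^-}$ and $x_{e^+}$ for the points at the ends of $e$. Let $\CS_k^c\subset\CS_k$ be the set of connected graphs, let $\CS_k^0\subset\CS_k^c$ consist of those without loops, and set $\nu_k=2^{3k}(3k)!(2k)!$.

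\subsection{Standard data near the boundary}\label{substand}

Identify a collar of $\partial E$ with $\{w\in\CC;\frac12\leq|w|\leq4\}\times\RR/\ZZ$, so that the vertical circles are meridians and the horizontal ones bound in $E$. Its preimage in $\tilde E$ is a subset of $\CC\times\RR=\RR^3$. Parallelizations and Riemannian metrics of $E$ are always the Euclidean ones on the collar. Set $r=|w|$ on the collar, $r=\frac12$ elsewhere, and $\bar r(u,v)=\max(r(u),r(v))$.

A \emph{height} is a function $f\colon\tilde E\to\RR$ that extends the vertical coordinate and satisfies $f\circ\theta=f+1$. Fix a smooth $\chi\colon\RR\to[0,1]$ equal to $0$ on $]-\infty,-2\varepsilon]$ and to $1$ on $[-\varepsilon,\infty[$. For distinct $u,v\in\tilde E$ with $\bar r(u,v)>\frac34$, let $\pi(u,v)\in S^2$ be the direction of
$$\Big(\chi\big(r(v)-r(u)\big)w(v)-\chi\big(r(u)-r(v)\big)w(u),\ f(v)-f(u)\Big)\in\CC\times\RR .$$
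Near the diagonal this vector is $v-u$, so $\pi$ extends to the blow-up. Let $S^2_H\subset S^2$ be the annulus where the vertical coordinate is in $]0,\frac1{50}[$.

Let $W$ be a cobordism from the solid torus $\{|w|\leq4\}\times\RR/\ZZ$ to $E$ that is a product along the collar. A metric connection $\nabla$ on $TE$, trivial on the collar, and the trivial connection of the solid torus extend to a metric connection on $TW$ that is a product near $\partial W$. Let $P_1$ denote its first Pontrjagin form, and set
$$p_1(\nabla)=\int_WP_1-3\sign W .$$
By the signature theorem and Novikov additivity, this number depends only on $\nabla$. We call it $p_1(\tau)$ for the flat connection of a parallelization $\tau$, and $p_1(g)$ for the Levi-Civita connection of a metric $g$. The integer $p_1(\tau)$ is Lescop's relative Pontrjagin number. It changes when $\tau$ is twisted in a ball by a generator of $\pi_3(SO(3))$.

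\subsection{The definition by equivariant intersections}

Let $\tilde C_2(E)$ be the infinite cyclic covering of $C_2(E)$ given by pairs of points of $\tilde E$ modulo $\theta\times\theta$. On its chains, $t$ acts by $1\times\theta$. Fix a parallelization $\tau$, and set $J_\Delta=t\Delta'/\Delta$, where $\Delta$ is the symmetric Alexander polynomial.

For $e=1,\dots,3k$, take $V_e\in S^2_H$ and distinct $w_e\in\CC$ with $|w_e|=1$. A \emph{propagating cycle} is a chain $F_e$ such that $\delta F_e$ is a compact rational relative $4$-cycle of $\tilde C_2(E)$, such that $F_e=\pi^{-1}(V_e)$ where $\bar r\geq2$, and whose boundary over $UE$ is
$$\tau(E\times V_e)+J_\Delta\,\pr^{-1}(\{w_e\}\times\RR/\ZZ).$$
These cycles are in \emph{general position} if, for every $\Gamma\in\CS_k^0$, the conditions that $(x_{e^-},x_{e^+})$ lie in the projection of $F_e$ have only transverse solutions $x$, all in the interior of $C_{2k}(E)$. Lift the points of a solution to $\tilde E$. If $(x_{e^-},\theta^mx_{e^+})$ lies on $\delta F_e$ with multiplicity $q$, give the bead $qt^m/\delta$ to $e$. Let $I_\Gamma$ be the sum of the resulting diagrams, counted with the intersection signs. With the conventions of \cite[Section 2]{L13}, the invariant is defined as follows.

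\begin{theorem}[{\cite[Section 1.8, Proposition 2.9, Theorem 2.4]{L11}}]\label{thmdef}
Propagating cycles exist. For a suitable height, and for $(V_e)_e$ in a dense open subset of $(S^2_H)^{3k}$, an arbitrarily small perturbation puts them in general position. There is a universal series $\tilde\alpha=\sum_{k\geq1}\tilde\alpha_k$ of diagrams with beads $1$, the \emph{anomaly}, such that
$$\tilde z_k(K)=\frac1{\nu_k}\sum_{\Gamma\in\CS^0_k}I_\Gamma-\frac{p_1(\tau)}4\tilde\alpha_k$$
is an invariant of $K$. By definition, $\tilde Z(K)=\exp\big(\sum_{k\geq1}\tilde z_k(K)\big)$.
\end{theorem}

\subsection{A more flexible definition with differential forms}

An \emph{equivariant form} on $E^2$ is a $\CB$-valued form $\omega$ on $\tilde E^2$, locally valued in a finite-dimensional subspace, such that
$$(\theta\times1)^*\omega=t\,\omega\qquad\mbox{and}\qquad(1\times\theta)^*\omega=t^{-1}\omega .$$
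In other words, it is a form with coefficients in a local system with fiber $\CB$. The same definition applies on $C_2(E)$. We always restrict such forms to the diagonal, or to $UE$, by taking the same lift for the two points. This gives ordinary $\CB$-valued forms.

\begin{definition}\label{defprop}
A \emph{boundary datum} $(f,\sigma,\phi)$ consists of a height $f$, a $2$-form $\sigma$ of integral $1$ with compact support in $S^2_H$, and a closed real $2$-form $\phi$ on $UE$ equal to $\pi^*\sigma$ where $r\geq1$. Thus $\phi$ has integral $1$ on every fiber. A \emph{propagator} for this datum is a closed equivariant $2$-form $\omega$ on $C_2(E)$ such that
\begin{itemize}
\item near $\{\bar r\geq3\}$, $\omega$ is the locally finite sum $\omega_\infty=\sum_{m\in\ZZ}t^m(1\times\theta^m)^*\pi^*\sigma$,
\item $\omega_{|UE}=\phi+\pr^*\xi$ for some $\CB$-valued $2$-form $\xi$ on $E$, which is necessarily closed.
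\end{itemize}
\end{definition}

Let $\Gamma\in\CS_k$, and lift the points of a configuration to $\tilde E$. Attach to an edge $e$ the pull-back of $\omega$ by $(x_{e^-},x_{e^+})$ if $e$ is not a loop, and the pull-back of $\xi$ by $x_{e^-}$ if it is. The exterior product of these forms has values in $\CB^{\otimes3k}$. Reading these values as beads on $\Gamma$ gives a form $\omega_\Gamma$ with values in $\CA^h_k(\delta)\otimes\RR$. By holonomy it does not depend on the lifts, so it is a smooth form on $C_{2k}(E)$. Set
$$Z_k(\omega)=\frac1{\nu_k}\sum_{\Gamma\in\CS_k}\int_{C_{2k}(E)}\omega_\Gamma,\qquad
\zeta_k(\omega)=\frac1{\nu_k}\sum_{\Gamma\in\CS^c_k}\int_{C_{2k}(E)}\omega_\Gamma .$$
These integrals do not depend on the numberings: exchanging two edges changes nothing, and exchanging two vertices reverses both the orientation of $C_{2k}(E)$ and the sign of the diagram. They are multiplicative under disjoint union. Hence $Z(\omega)=\sum_kZ_k(\omega)$ is the exponential of $\sum_{k\geq1}\zeta_k(\omega)$.

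A metric connection $\nabla$ on an oriented Euclidean bundle of rank $3$ induces, by orthogonal projection, a connection on the vertical tangent bundle of the sphere bundle. Let $\phi_\nabla$ be one half of its Euler form. It is closed. For a trivial connection, it is the pull-back of the rotation invariant form $\sigma_{\rm rot}$ of integral $1$ on $S^2$. Write $\sigma=\sigma_{\rm rot}+d\lambda$, and fix a function $h(r)$ equal to $0$ for $r\leq0.8$ and to $1$ for $r\geq1$. For a metric $g$ on $E$ with Levi-Civita connection $\nabla$, set
$$\phi_g=\phi_\nabla+d(h\,\pi^*\lambda).$$

\begin{theorem}\label{thmflex}
If $\omega$ is a propagator for $(f,\sigma,\phi_g)$, then, in degrees at most $n$,
$$\tilde Z(K)=Z(\omega)\exp\Big(-\frac{p_1(g)}4\tilde\alpha\Big).$$
\end{theorem}

\section{Preliminaries for the proof of Theorem~\ref{thmmain}}\label{secprel}

\subsection{The branched manifold $X$}

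Let $X$ be obtained from $E$ by attaching each $A_i'$ along $\partial A_i$, without removing $A_i$. It contains all the $E_S$, and the closed manifolds $M_i=A_i\cup-A_i'$.

Choose metrics on $E$ and on the $A_i'$ such that $\partial A_i$ has bicollars $[-2,2]\times\partial A_i$ with the same product metric in $E$ and in $E_{\{i\}}$. The positive halves lie outside the handlebodies and coincide. We get a metric $g_S$ on each $E_S$. The enlarged handlebodies may be assumed to be disjoint from each other and from the collar of $\partial E$. Since the surgeries are null, the covering $\tilde E$ is trivial over them. So it extends to a covering $\tilde X$, and we can choose a height $f$ on $\tilde X$ that is constant on each lift of each $M_i$. We identify $M_i$ and $\hat M_i=M_i\cup([0,1]\times\partial A_i)$ with their lifts that contain the chosen cycles, now denoted by $z^i_\ell$. We fix $\sigma$ and $\lambda$.

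A \emph{form on $X^2$} is a family of smooth forms on the manifolds $E_S\times E_{S'}$ that agree at common points. Locally, $X$ is either $\RR^3$ or two copies of $\RR^3$ glued along a closed half-space. Radial bump functions and the radial homotopy operator respect this gluing. So forms on $X^2$ admit partitions of unity and satisfy the Poincar\'e lemma. Therefore the de Rham theorem holds for them, with local coefficients and with compact supports.

\begin{lemma}\label{lemcoh}
Let $X_0=\{r<3\}\subset X$. The compactly supported cohomology of $\Lambda$-valued equivariant forms satisfies
$$H^2_c(X_0^2;\Lambda)=0\qquad\mbox{and}\qquad\delta\,H^3_c(X_0^2;\Lambda)=0 .$$
This holds for any number of surgeries, in particular when $X=E$.
\end{lemma}
\bp
Let $C=\{r\geq3\}$. Consider the cellular cochains of $(X,C)$ with coefficients in $\Lambda$ twisted by $\tilde X$. They form a finite complex $Q$ of free modules over the principal ideal domain $\Lambda$. Poincar\'e duality gives, with real homology,
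$$H^j(E,C;\Lambda)\cong H_{3-j}(\tilde E),\qquad H^j(X,E;\Lambda)\cong\bigoplus_iH_{3-j}(A_i')\otimes\Lambda .$$
As $E$ collapses to a $2$-complex, $H_3(\tilde E)=0$ and $H_2(\tilde E)$ is free. The quotient of $H_2(\tilde E)$ by $t-1$ injects into $H_2(E)=0$, so $H_2(\tilde E)=0$. Thus both displayed modules vanish for $j\leq1$, and so does $H^j(Q)$. For $j=2$, the first one is killed by $\delta$ and the second one is free. The exact sequence
$$0\to H^2(X,E;\Lambda)\to H^2(Q)\to H^2(E,C;\Lambda)$$
shows that $\delta$ kills the torsion of $H^2(Q)$.

Now $H_c^*(X_0^2;\Lambda)$ is the cohomology of $Q\otimes_\Lambda\overline Q$, where the bar exchanges $t$ and $t^{-1}$. By the K\"unneth theorem, it is zero in degree $2$, and it is $\mathrm{Tor}^\Lambda_1(H^2(Q),H^2(\overline Q))$ in degree $3$.
\eop

\subsection{Simultaneous propagators for the $E_S$}

Let $\eta>0$ be much smaller than $\varepsilon$ and than the injectivity radii. For a pair $(u,v)$ of $E_S$ at distance less than $\eta$, let $q(u,v)\in UE_S$ be the initial direction of the short geodesic from $u$ to $v$. Regard $q^*\phi_{g_S}$ as an equivariant form, real on pairs of nearby lifts. It agrees with $\omega_\infty$ where $\bar r>\frac32$. Together, these two forms define a closed form on
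$$\{\mathrm{dist}<\eta\}\cup\{\bar r>\tfrac32\}\subset C_2(E_S).$$
Multiply it by a function of $\mathrm{dist}(u,v)$, $r(u)$ and $r(v)$, the same for all $S$, that is supported in $\{\mathrm{dist}\leq\eta/2\}\cup\{\bar r\geq2\}$ and equal to $1$ near the diagonal and on $\{\bar r\geq\frac52\}$. This gives a $\Lambda$-valued equivariant form $\psi_S$ on $C_2(E_S)$.

Since the bicollars are isometric, the forms $\psi_S$ agree at common points. The form $d\psi_S$ vanishes near the diagonal, so it is a smooth form on $E_S^2$.

\begin{proposition}\label{propbeta}
There is an equivariant $2$-form $\beta$ on $X^2$, with compact support in $X_0^2$, such that
\begin{itemize}
\item for every $S$, $\omega_S=\psi_S+\beta$ is a propagator of $E_S$ for $(f,\sigma,\phi_{g_S})$, and its form $\xi$ is the restriction of $\beta$ to the diagonal,
\item $d\beta$ is zero on $\hat M_i\times\hat M_j$ if $i\neq j$, and it is real on $\hat M_i\times\hat M_i$.
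\end{itemize}
\end{proposition}
\bp
We first extend the forms $d\psi_S$ to a closed form $T$ on $X^2$. The only missing pieces are the products $A_i\times A_i'$ and $A_i'\times A_i$. They are treated alike, and we drop the index $i$.

The forms $d\psi_\emptyset$ and $d\psi_{\{i\}}$ coincide on $(]-1,1[\times\partial A)^2$ when the two bicollars are identified. There they are real, and supported on pairs at distance at most $\eta/2$. Extension by zero gives a closed real form $T_0$ on the set of pairs of $A\times A'$ with at least one point in $]-\frac12,0]\times\partial A$. It fits smoothly with the forms that are already defined.

Let $\kappa$ be a function supported in this set and equal to $1$ near $\partial(A\times A')$. Then $d(\kappa T_0)$ has compact support in the open set $O\subset\mathring A\times\mathring A'$ of pairs of points of $]-1,0[\times\partial A$ whose projections to $\partial A$ are at distance less than $\eta$. This set retracts by deformation onto a diagonal copy of $\partial A$. By Poincar\'e duality, the map $H^4_c(O)\to H^4_c(\mathring A\times\mathring A')$ is therefore the diagonal map $H_2(\partial A)\to H_2(A\times A')$. Complete a basis $(a_\ell)$ of $\CL_A$ to a symplectic basis $(a_\ell,b_\ell)$. The class of the diagonal is
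$$[\partial A]\times[\mathrm{pt}]+[\mathrm{pt}]\times[\partial A]\pm\sum_\ell(a_\ell\times b_\ell-b_\ell\times a_\ell).$$
It vanishes in $A\times A'$, because $\partial A$ and the $a_\ell$ bound rationally both in $A$ and in $A'$. So $d(\kappa T_0)=dT_1$, for a real form $T_1$ with compact support in $\mathring A\times\mathring A'$. Set $T=\kappa T_0-T_1$ on $A\times A'$, and extend it to the other lifts equivariantly.

The form $T$ is closed, $\Lambda$-valued and compactly supported in $X_0^2$. By Lemma~\ref{lemcoh}, $\delta T$ has a $\Lambda$-valued primitive with compact support in $X_0^2$. Divide this primitive by $-\delta$ to get $\beta$, with $d\beta=-T$. The stated properties follow from those of $\psi_S$ and $T$.
\eop

\subsection{The periods of $\beta$}

Since $\CL_{A_i}=\CL_{A_i'}$, the $z^i_\ell$ form a basis of $H_1(M_i;\RR)$. Let $(\gamma^i_\ell)$ be the dual basis of $H^1(M_i;\RR)$. Up to a universal sign, $\gamma^i_\ell$ is Poincar\'e dual to the class of $H_2(M_i)$ that corresponds to $a^i_\ell$. Hence, again with a universal sign,
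\begin{equation}\label{eqtriple}
\int_{M_i}\gamma^i_{\ell_1}\gamma^i_{\ell_2}\gamma^i_{\ell_3}=\pm\,\CI_{A_iA_i'}(a^i_{\ell_1},a^i_{\ell_2},a^i_{\ell_3}).
\end{equation}

\begin{lemma}\label{lemper}
Take coefficients in $\CB$ if $i\neq j$, and in the vector space $\CB/\RR$ if $i=j$. Then $\beta$ is closed on $M_i\times M_j$, and its class is
$$\sum_{\ell,\ell'}lk_e(z^i_\ell,z^j_{\ell'})\,\gamma^i_\ell\times\gamma^j_{\ell'} .$$
\end{lemma}
\bp
By Proposition~\ref{propbeta}, $\beta$ is closed on $\hat M_i\times\hat M_j$, which retracts by deformation onto $M_i\times M_j$. By the K\"unneth theorem, it suffices to compute its periods on products of cycles.

Let $J\subset A_i$ and $L\subset A_j$ be disjoint closed curves, and write $\delta(\theta)J=\partial\Sigma$ in $\tilde E$. Apply the Stokes theorem to $\omega_\emptyset$ on $\Sigma\times L$, blown up at the pairs whose two points have the same projection. A point of $\Sigma\cap\theta^mL$ gives a boundary sphere on which the integral is $t^m$, counted with its intersection sign as in the Gauss linking formula. Thus
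$$\int_{J\times L}\omega_\emptyset=lk_e(J,L).$$
On $J\times L$, the form $\psi_\emptyset$ is zero if $i\neq j$ and real if $i=j$. So the period of $\beta$ is $lk_e(J,L)$ in our coefficients.

Now let $\Sigma$ be a $2$-cycle of $M_i$, and let $y\in\tilde E$ lie over the complement of $A_i\cup([0,1[\times\partial A_i)$. This complement is connected. On its product with $M_i$, the forms $\omega_\emptyset$ and $\omega_{\{i\}}$ define a closed form $\omega$, so $\int_{\Sigma\times\{y\}}\omega$ is locally constant in $y$. It vanishes when $y$ lies over $\partial E$, because $\pi(\cdot,y)$ is then constant on $M_i$. Hence it vanishes for all $y$. For $y\in\{1\}\times\partial A_j\subset\hat M_j$, we have $\omega=\beta$ on $\Sigma\times\{y\}$, so this period of $\beta$ is zero. The cycles $\{y\}\times\Sigma$ are handled in the same way.
\eop

\section{Proof of Theorem~\ref{thmmain}}\label{secproof}

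\subsection{Reduction to the product of the $M_i$}

Say that a function of $S\subset N$ has \emph{order at most $d$} if it is a sum of functions each of which depends only on $S\cap P$, for some $P\subset N$ with $\sharp P\leq d$. Orders add under products. The alternating sum over $S$ kills every function of order less than $2n$.

Cut $E_S$ into the piece $A_0^S=E\setminus\bigcup_i\mathring A_i$ and the pieces $A_i^S$, equal to $A'_i$ if $i\in S$ and to $A_i$ otherwise. Then
\begin{equation}\label{eqcut}
Z_k(\omega_S)=\frac1{\nu_k}\sum_{\Gamma\in\CS_k}\ \sum_{c\colon\{1,\dots,2k\}\to\{0\}\cup N}\ \int_{A^S_{c(1)}\times\dots\times A^S_{c(2k)}}(\omega_S)_\Gamma ,
\end{equation}
where the diagonals are omitted from the domains. As the $\omega_S$ agree at common points, the term of $c$ depends only on the intersection of $S$ with the image of $c$. So $Z_k(\omega_S)$ has order at most $2k$.

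By Lemma~\ref{lempont} below, $p_1(g_S)$ has order at most $1$. By Theorem~\ref{thmflex}, $\tilde Z_n(K_S)-Z_n(\omega_S)$ is a sum, over $k<n$, of products of $Z_k(\omega_S)$ by polynomials of degree at most $n-k$ in $p_1(g_S)$. These products have order at most $n+k<2n$. We may therefore replace $\tilde Z_n(K_S)$ by $Z_n(\omega_S)$ in the alternating sum.

In (\ref{eqcut}) with $k=n$, only the $(2n)!$ bijections $c$ onto $N$ survive. They all contribute the same amount, by renumbering the vertices. As chains,
$$\sum_S(-1)^{\sharp S}A^S_1\times\dots\times A^S_{2n}=M_1\times\dots\times M_{2n}.$$
On this product, every edge $e$, \emph{whether it is a loop or not}, carries the pull-back of $\beta$ by $(x_{e^-},x_{e^+})$. Writing $\beta_\Gamma$ for the resulting form, we get
\begin{equation}\label{eqred}
\sum_S(-1)^{\sharp S}\tilde Z_n(K_S)=\frac1{2^{3n}(3n)!}\sum_{\Gamma\in\CS_n}\int_{M_1\times\dots\times M_{2n}}\beta_\Gamma .
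\end{equation}

\subsection{The cup product}

By (\ref{eqloop}), the bead of a loop matters only in $\CB/\RR$. So the integral of $\beta_\Gamma$ is a cup product of pull-backs of the classes of Lemma~\ref{lemper}. Expand this product. A term assigns an index $\ell$ to each half-edge. An edge from the vertex $i$, with index $\ell$, to the vertex $j$, with index $\ell'$, gets the bead $lk_e(z^i_\ell,z^j_{\ell'})$ and the class $\gamma^i_\ell\gamma^j_{\ell'}$.

Regroup the $6n$ classes of degree one vertex by vertex. By our choice of cyclic orders, no sign appears. By (\ref{eqtriple}), the coefficient of the beaded diagram is
$$\prod_{i\in N}\CI_{A_iA'_i}(a^i_{\ell_{i,1}},a^i_{\ell_{i,2}},a^i_{\ell_{i,3}}),$$
where $\ell_{i,1},\ell_{i,2},\ell_{i,3}$ are the indices at the vertex $i$ in their cyclic order. The sign of (\ref{eqtriple}) disappears, since it occurs $2n$ times.

This coefficient is zero unless the three indices at each vertex are distinct. In that case they select one tripod in each $\tilde T(\CI_{A_iA_i'})$. We may use the cyclic order of this tripod, because the coefficient and the diagram are both antisymmetric. Once the tripods are selected, a graph $\Gamma$ with its indices is the same thing as a bijection from the $6n$ half-edges $e^\pm$ to the $6n$ legs. Each pairing of the legs comes from exactly $2^{3n}(3n)!$ such bijections, and they give the same element of $\CA^h_n(\delta)$ since $lk_e(L,J)(t)=lk_e(J,L)(t^{-1})$. So the right-hand side of (\ref{eqred}) is $\langle\langle\bigsqcup_i\tilde T(\CI_{A_iA_i'})\rangle\rangle_n$.
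\eop

\section{Relative Pontrjagin numbers}\label{secpont}

We use the following case of Wall's theorem \cite{Wa}. Glue two compact oriented $4$-manifolds $Y_-$ and $Y_+$ along a compact $3$-dimensional submanifold $B_0$ of their boundaries, and let $B_\pm$ be the closure of $\partial Y_\pm\setminus B_0$. If two of the three kernels of the maps from $H_1(\partial B_0;\QQ)$ to the homology of $B_0$, $B_-$ and $B_+$ are equal, then the signature of the union is $\sign Y_-+\sign Y_+$.

\begin{lemma}\label{lempont}
There are real numbers $m_i$ such that $p_1(g_S)=p_1(g_\emptyset)+\sum_{i\in S}m_i$.
\end{lemma}
\bp
Every closed oriented $3$-manifold bounds. So there is a cobordism $W_i$ from $A_i$ to $A_i'$ that is a product near $[0,1]\times\partial A_i$. Extend the Levi-Civita connections to $TW_i$, as products near the boundary, and set $m_i=\int_{W_i}P_1-3\sign W_i$.

Start with a cobordism $W$ that computes $p_1(g_\emptyset)$. Add $[0,1]\times E$ to it, and replace $[0,1]\times A_i$ by $W_i$ for $i\in S$. The result $W_S$ computes $p_1(g_S)$. The form $P_1$ vanishes on the product part, so its integrals over $W$ and the $W_i$ add up. For $i\notin S$, $W_{S\cup\{i\}}$ is homeomorphic to $W_S\cup_{A_i}W_i$. Since $\CL_{A_i}=\CL_{A_i'}$, the signatures add up too, by Wall's theorem.
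\eop

\section{Variation of the integrals}\label{secvar}

We turn to the proof of Theorem~\ref{thmflex}, which concerns a single exterior $E$.

\subsection{A dimension count near the boundary}

\begin{lemma}\label{lemdim}
Let $\rho\geq0.9$, let $\Gamma\in\CS_k$, and let $x\in C_{2k}(E)$ satisfy $r(x_j)\geq\rho$ for some $j$. There is a set $G$ of vertices that contains all such $j$, on which $r>\rho-0.1$, with the following property. Let $m$ be the number of edges that meet $G$. Near $x$, the maps $\pi$ of those that are not loops, the coordinates $w$ of the points of $G$, and the distances between these points, factor through a manifold with corners $D$ of dimension $2m-1$, determined by $\Gamma$ and $G$.
\end{lemma}
\bp
The numbers $r(x_j)$ cut $]\rho-0.1,\rho[$ into at most $2n+1$ intervals, and one of them is longer than $2\varepsilon$. Let $G$ be the set of vertices above this gap. Suppose that $a$ edges have exactly one end in $G$. The map $\pi$ of such an edge sees the other end only through $f$. So all our maps depend only on the compactified configuration of $G$ in $\{|w|>0.8\}\times\RR/\ZZ$ and on $a$ heights in $\RR/\ZZ$, up to a common vertical translation. Let $D$ be the space of these data. Counting half-edges gives $3\sharp G=2m-a$, so $\dim D=3\sharp G+a-1=2m-1$.
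\eop

\subsection{The Stokes argument}

A \emph{path of boundary data} consists of a smooth family of heights indexed by $s\in[0,1]$, and of closed $2$-forms $\sigma$ on $[0,1]\times S^2$ and $\phi$ on $[0,1]\times UE$. We require that $\sigma$ have compact support in $[0,1]\times S^2_H$ and fiber integral $1$, that $\phi$ be the pull-back of $\sigma$ where $r\geq1$, and that everything be pulled back from the ends near $s=0$ and $s=1$. Such a path defines a closed form $\omega_\infty$ on $[0,1]\times\{\bar r>\frac34\}$.

Let $\phi$ be a $2$-form on the sphere bundle of an oriented vector bundle of rank $3$. Consider the associated bundle of configurations of $2k$ points up to translations and dilations, whose fiber has dimension $6k-4$. Let $\phi_e$ be the pull-back of $\phi$ by the direction of $x_{e^+}-x_{e^-}$. With beads $1$ on $\Gamma$, set
$$\mathfrak a_k(\phi)=\frac1{\nu_k}\sum_{\Gamma\in\CS_k^0}\Big(\int_{\rm fiber}\bigwedge_e\phi_e\Big)[\Gamma].$$
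This $4$-form on the base is natural under pull-backs of bundles. The fiber is oriented, once and for all, so that the sign below is correct.

\begin{proposition}\label{propvar}
If $\omega_0$ and $\omega_1$ are propagators for the two ends of a path of boundary data, then
$$\zeta_k(\omega_1)-\zeta_k(\omega_0)=\int_{[0,1]\times E}\mathfrak a_k(\phi).$$
\end{proposition}
\bp
\emph{A path of propagators.} Call an equivariant form on $[0,1]\times C_2(E)$ \emph{regular} if its restriction to $[0,1]\times UE$ is pulled back from $[0,1]\times E$. Regular forms make up a complex of fine sheaves on $[0,1]\times E^2$. This complex satisfies the Poincar\'e lemma. Indeed, near a point of the diagonal, integration along the normal rays writes a closed regular form as the pull-back of a closed form on a ball, plus the differential of a form that restricts to zero on the boundary. So regular forms compute the cohomology of the product, not that of its blow-up.

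The pull-backs of $\omega_0$ and $\omega_1$ and the form $\omega_\infty$ define a closed form near $\{s=0\}\cup\{s=1\}\cup\{\bar r\geq3\}$. Patch it with any extension of $\phi$, using a cut-off function on $[0,1]\times E^2$. The differential of the result is regular, with compact support over $]0,1[\times\{r<3\}^2$. Since $\CB\cong\Lambda$ as a module, Lemma~\ref{lemcoh} gives
$$H^3_c(]0,1[\times\{r<3\}^2;\CB)=H^2_c(\{r<3\}^2;\CB)=0 .$$
Subtracting a compactly supported regular primitive, we get a closed form $\omega$ on $[0,1]\times C_2(E)$. It joins $\omega_0$ to $\omega_1$, it equals $\omega_\infty$ near $\{\bar r\geq3\}$, and it restricts to $\phi+\pr^*\xi$ on $[0,1]\times UE$. The associated forms $\omega_\Gamma$ are closed.

\medskip\noindent
\emph{The boundary of $E$.} Let $\Theta=\prod_j\vartheta(r(x_j))$, where $\vartheta=1$ on $[0,3.5]$ and $\vartheta=0$ near $4$. At a configuration with some $r(x_j)\geq3.5$, apply Lemma~\ref{lemdim} with $\rho=3.5$. The form $\xi$ vanishes near the points of $G$. The product of $d\Theta$ and of the forms of the $m$ edges that meet $G$ has degree $2m+1$, and it is pulled back from $[0,1]\times D$. So $d\Theta\wedge\omega_\Gamma=0$. For fixed $s$, the same count gives $\Theta\omega_\Gamma=\omega_\Gamma$.

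Apply the Stokes theorem to the closed forms $\Theta\omega_\Gamma$, for $\Gamma\in\CS_k^c$. The variation of $\zeta_k$ is then a sum of integrals over the faces where a set $I$ of points collapses.

\medskip\noindent
\emph{The collapses.} Fix $I$, and take the same lift for all its points. An edge between two distinct vertices of $I$ carries $\phi_e+\xi$. The forms of the other edges, and $\Theta$, come from the base of the face. Expand the product. A term is a pair $(\Gamma,H)$, where $H$ is the set of edges for which $\phi_e$ is chosen. These edges have bead $1$. The term has the fiber integral of $\phi_H=\bigwedge_{e\in H}\phi_e$ as a factor. View $H$ as a graph with vertex set $I$, and use the first of the following cases that applies.

\begin{enumerate}
\item \emph{Some vertex $j$ of $H$ is isolated, or it is univalent and $\sharp I\geq3$.} Move $x_j$, freely in the first situation and along its edge in the second. This gives a nonzero tangent vector to the fiber in the kernel of $\phi_H$. The term is zero.

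\item \emph{Some vertex of $H$ is bivalent.} Let $j$ be the first one, and let $a$ and $b$ be its neighbors, which may coincide. Reversing an edge of $H$ changes the sign of the diagram. So summing over the orientations of the two edges at $j$ replaces $\phi$ on them by the odd form $\phi-\iota^*\phi$, where $\iota$ is the antipodal map. The involution $x_j\mapsto x_a+x_b-x_j$ is defined almost everywhere and reverses the orientation of the fiber. It exchanges $x_j-x_a$ and $x_b-x_j$, so it preserves the integrand. The sum is zero.

\item \emph{$I=\{j,j'\}$ and $H$ is a single edge $e$.} The fiber integral is $\pm1$. Keep $e$ and the rest of the graph, and distribute the four other half-edges at $j$ and $j'$ between these vertices in the six possible ways. The six graphs belong to $\CS^c_k$. They carry the same forms, because any other edge with both ends in $I$ carries $\xi$, \emph{whether it is a loop or not}. A cyclic permutation of three half-edges is even, so it respects our convention on cyclic orders. The six diagrams thus form two IHX relations, and their sum is zero.

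\item \emph{$H$ is trivalent.} As $\Gamma$ is connected, $H=\Gamma\in\CS_k^0$. These terms add up to $\int\vartheta(r)^{2k}\mathfrak a_k(\phi)$.
\end{enumerate}
Where $r\geq1$, $\phi$ is pulled back from a bundle over $[0,1]$, so $\mathfrak a_k(\phi)=0$. Hence the factor $\vartheta(r)^{2k}$ can be dropped.
\eop

\section{On the anomaly}\label{secanom}

\begin{lemma}\label{lemanom}
There is a universal constant $c_k$ such that $\mathfrak a_k(\phi_\nabla)=c_kP_1(\nabla)$ for every metric connection $\nabla$ of rank $3$.
\end{lemma}
\bp
Choose an orthonormal frame in which the connection form vanishes at a given point of the base, and view the curvature there as an $\RR^3$-valued $2$-form $\Omega$. At a unit vector $v$ over this point, the Gauss equation gives $\phi_\nabla=\sigma_{\rm rot}\pm\frac1{4\pi}\langle\Omega,v\rangle$, with a universal sign. So $\mathfrak a_k(\phi_\nabla)$ is a universal quadratic form evaluated on $\Omega$. This quadratic form is $SO(3)$-invariant, because rotations preserve $\sigma_{\rm rot}$ and the orientation of the fiber. Hence $\mathfrak a_k(\phi_\nabla)$ is a fixed multiple of $\langle\Omega\wedge\Omega\rangle$, and so of $P_1(\nabla)$.
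\eop

A parallelization $\tau$ defines a projection $\pi_\tau\colon UE\to S^2$. A \emph{$\tau$-propagator} is a propagator for a datum of the form $(f,\sigma,\pi_\tau^*\sigma)$.

\begin{proposition}\label{proptau}
The function $\zeta_k$ takes the same value $\zeta_k(\tau)$ on all $\tau$-propagators. If $\omega$ is a propagator for $(f,\sigma,\phi_g)$, then
$$\zeta_k(\omega)-c_k\,p_1(g)=\zeta_k(\tau)-c_k\,p_1(\tau).$$
\end{proposition}
\bp
The construction of Proposition~\ref{propbeta}, with $X=E$ and $\pi_\tau^*\sigma$ in place of $\phi_g$, shows that $\tau$-propagators exist. Two heights are joined by an affine path. Two forms $\sigma$ are cohomologous in $H^2_c(S^2_H)$, so they are joined by a closed form on $[0,1]\times S^2_H$. Take its pull-back by $\pi_\tau$ as $\phi$. Then $\mathfrak a_k(\phi)$ comes from $[0,1]$ and vanishes. Proposition~\ref{propvar} gives the first assertion.

Let $O=\{s<\frac12\}\cup\{r>\frac34\}\subset[0,1]\times E$. Give the pull-back of $TE$ a metric and a metric connection $\hat\nabla$ that are those of $\tau$ on $O$ and those of $g$ near $s=1$. Let $\hat h$ be a function supported in $O$, equal to $1$ near $s=0$ and where $r\geq1$, and equal to $h$ near $s=1$. The form
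$$\phi=\phi_{\hat\nabla}+d(\hat h\,\pi_\tau^*\lambda)$$
defines a path of boundary data from $\pi_\tau^*\sigma$ to $\phi_g$. On $O$, it is pulled back from $\RR\times S^2$ by $(\hat h,\pi_\tau)$, so $\mathfrak a_k(\phi)$ vanishes there, as does $P_1(\hat\nabla)$. Outside the support of $\hat h$, Lemma~\ref{lemanom} applies. So $\mathfrak a_k(\phi)=c_kP_1(\hat\nabla)$ everywhere. Adding $[0,1]\times E$ to a cobordism that computes $p_1(\tau)$ shows that $\int P_1(\hat\nabla)=p_1(g)-p_1(\tau)$. Proposition~\ref{propvar} gives the second assertion.
\eop

\section{Back to equivariant intersections}\label{secback}

It remains to identify $\zeta_k(\tau)$ with Lescop's count, which has no looped graphs. A \emph{looped configuration} of propagating cycles $F_e$ is a graph of $\CS^c_k$ with at least one loop, together with $x\in C_{2k}(E)$, such that $w(x_{e^-})=w_e$ for each loop $e$, and $(x_{e^-},x_{e^+})$ lies in the projection of $F_e$ for each other edge.

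\begin{lemma}\label{lemnoloop}
There are propagating cycles in general position without looped configurations.
\end{lemma}
\bp
For $u,v$ in the collar with $|v-u|<\varepsilon$, set
$$\varpi(u,v)=\big(1+|v-u|/\varepsilon\big)\,w(u)\in\CC .$$
On $\{\bar r\geq0.8\}$, consider the compact chain $F_e'=\pi^{-1}(V_e)+J_\Delta\,\varpi^{-1}(w_e)$, where $\varpi^{-1}(w_e)$ is oriented so that $F'_e$ has the prescribed boundary over $UE$. It equals $\pi^{-1}(V_e)$ where $\bar r\geq2$.

The chain $F'_e$ extends to a propagating cycle as soon as the $3$-cycle formed by $F'_e\cap\{\bar r=0.8\}$ and $\tau(\{r\leq0.8\}\times V_e)$ bounds in $\{\bar r\leq0.8\}$, with coefficients in $\frac1\delta\QQ[t^{\pm1}]$. Through $F_e'$, this cycle is homologous to the boundary of the part of any propagating cycle that lies in $\{\bar r\leq2\}$. So it bounds in $\{\bar r\leq2\}$. The inclusion of $\{\bar r\leq0.8\}$ in this set is a homotopy equivalence, as one sees by shrinking the collar. Hence an extension $F_e$ exists.

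Let the $w_e$ vary in short arcs around the $3k$-th roots of unity. We show that there is no looped configuration for almost all $(V_e,w_e)_e$. Such a configuration has a point with $r=1$. Apply Lemma~\ref{lemdim} with $\rho=1$. Each of the $m$ edges that meet $G$ satisfies an equation on $D$, which is either $\pi_e=V_e$ or $\varpi_e=w_e$. Here $\varpi_e=w(x_{e^-})$ for a loop. Suppose that there are $m'$ equations of the second kind.

The ends of such an edge $e$ project close to the ray through $w_e$, so they are distinct from the ends of the other such edges. Translate, in the direction of this ray, all the points that coincide with an end of $e$. This motion stays in the same stratum of $D$, changes $|\varpi_e|$ to first order, and fixes the other $\varpi_{e'}$. So the $m'$ conditions $|\varpi_e|=1$ cut out, in each stratum, a manifold of dimension at most $2m-1-m'$. Its image in $(S^2)^{m-m'}\times(S^1)^{m'}$ has measure zero. There are only countably many choices of $\Gamma$, $G$, strata, lifts and kinds of equations, and the claim follows.

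Choose such parameters, with $(V_e)_e$ in the dense open set of Theorem~\ref{thmdef}. By compactness, there is still no looped configuration after a small perturbation of the $F_e$ into general position.
\eop

\noindent{\sc Proof of Theorem~\ref{thmflex}:}
Take cycles $F_e$ as in Lemma~\ref{lemnoloop}. Choose $2$-forms $\sigma_e$ on $S^2$ and $\mu_e$ on $\CC$, of integral $1$, supported very near $V_e$ and $w_e$. Near $\{\bar r\geq3\}$ and on $UE$, the cycle $F_e$ is Poincar\'e dual, respectively, to the form $\omega_\infty$ of $\sigma_e$ and to $\pi_\tau^*\sigma_e+\pr^*\xi_e$, where $\xi_e=\pm J_\Delta\,w^*\mu_e$. Extend these forms to a closed equivariant form $\omega_e$ that is supported in a thin neighborhood of $F_e$ and dual to $F_e$ there. It is a $\tau$-propagator.

Put $(\omega_e,\xi_e)$ on the edge number $e$ of each graph. For $\Gamma\in\CS_k^0$, the integral is concentrated near the transverse solutions, and it equals $I_\Gamma$. For a graph with a loop, the integrand is zero, since there is no looped configuration. So $\frac1{\nu_k}\sum_{\Gamma\in\CS_k^0}I_\Gamma$ is the value at $(\omega_1,\dots,\omega_{3k})$ of the symmetric multilinear map that polarizes $\zeta_k$.

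Convex combinations of the $\omega_e$ are $\tau$-propagators. By Proposition~\ref{proptau} and homogeneity, $\zeta_k(\sum_ey_e\omega_e)=(\sum_ey_e)^{3k}\zeta_k(\tau)$ as polynomials in the $y_e$. Comparing the coefficients of $y_1\cdots y_{3k}$ shows that the above value is $\zeta_k(\tau)$. Therefore
$$\tilde z_k(K)=\zeta_k(\tau)-\tfrac14p_1(\tau)\tilde\alpha_k .$$
By Proposition~\ref{proptau}, $\zeta_k(\tau)-c_kp_1(\tau)$ is also independent of $\tau$. Since $p_1(\tau)$ is not constant, $c_k=\frac14\tilde\alpha_k$. The same proposition now gives $\tilde z_k(K)=\zeta_k(\omega)-\frac14p_1(g)\tilde\alpha_k$, and we take exponentials.
\eop

\begin{remark}
The quantity whose invariance is proved in Sections~\ref{secvar} and~\ref{secanom} is the sum over all graphs, loops included. When $J_\Delta\neq0$, I do not know a direct reason for the looped graphs to contribute zero for \emph{arbitrary} propagating cycles, which is why Lemma~\ref{lemnoloop} selects particular ones. The invariance statement of Theorem~\ref{thmdef} serves only to identify our invariant with $\tilde Z$, and $4c_k$ with $\tilde\alpha_k$. The surgery formula for $Z(\omega)\exp(-p_1(g)\sum_kc_k)$ does not depend on it.
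\end{remark}

\begin{thebibliography}{L20}

\bibitem[AS]{AS} S. Axelrod and I. M. Singer, \emph{Chern--Simons perturbation theory II}, J. Differential Geom. 39 (1994), 173--213.

\bibitem[BC]{BC} R. Bott and A. S. Cattaneo, \emph{Integral invariants of $3$-manifolds}, J. Differential Geom. 48 (1998), 91--133; part II, ibid. 53 (1999), 1--13.

\bibitem[BT]{BT} R. Bott and C. Taubes, \emph{On the self-linking of knots}, J. Math. Phys. 35 (1994), 5247--5287.

\bibitem[CS]{CS} A. S. Cattaneo and T. Shimizu, \emph{A note on the $\Theta$-invariant of $3$-manifolds}, arXiv:1903.04386.

\bibitem[GR]{GR} S. Garoufalidis and L. Rozansky, \emph{The loop expansion of the Kontsevich integral, the null-move and $S$-equivalence}, Topology 43 (2004), 1183--1210.

\bibitem[Ko]{Ko} M. Kontsevich, \emph{Feynman diagrams and low-dimensional topology}, First European Congress of Mathematics, Vol. II, Birkh\"auser, 1994, 97--121.

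\bibitem[KT]{KT} G. Kuperberg and D. P. Thurston, \emph{Perturbative $3$-manifold invariants by cut-and-paste topology}, arXiv:math/9912167.

\bibitem[L10]{L10} C. Lescop, \emph{On the cube of the equivariant linking pairing for knots and $3$-manifolds of rank one}, arXiv:1008.5026.

\bibitem[L11]{L11} C. Lescop, \emph{Invariants of knots and $3$-manifolds derived from the equivariant linking pairing}, in Chern--Simons gauge theory: 20 years after, AMS/IP Stud. Adv. Math. 50, 2011; arXiv:1001.4474.

\bibitem[L13]{L13} C. Lescop, \emph{A universal equivariant finite type knot invariant defined from configuration space integrals}, arXiv:1306.1705.

\bibitem[L20]{L20} C. Lescop, \emph{Invariants of links and $3$-manifolds from graph configurations}, arXiv:2001.09929.

\bibitem[Mo]{Mo} D. Moussard, \emph{Splitting formulas for the rational lift of the Kontsevich integral}, arXiv:1705.01315.

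\bibitem[Wa]{Wa} C. T. C. Wall, \emph{Non-additivity of the signature}, Invent. Math. 7 (1969), 269--274.

\end{thebibliography}
\end{document}
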